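\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GS}{\mathfrak{S}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Tcris}{T_{\mathrm{cris}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\uu}{\llbracket u\rrbracket}
\newcommand{\MF}{\mathrm{MF}^{[0,r]}_{\nabla}}
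\newcommand{\MFf}{\mathrm{MF}^{\mathrm{ff},[0,r]}_{\nabla}}
\newcommand{\Rep}{\mathrm{Rep}^{\mathrm{cris}}_{\mathbb{Z}_p,[0,r]}}

\begin{document}
\title{Fontaine-Laffaille Theory over Ramified Base Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $K$ be a $p$-adic field with perfect residue field and ramification index $e$, and let $R=R_0\otimes\OO_K$ be a power series ring or a small smooth algebra over $\OO_K$. We define Fontaine-Laffaille modules over $R$. As in the case $e=1$, they are finitely generated modules over the unramified ring $R_0$. When $er\le p-2$ they classify the lattices in crystalline representations with Hodge-Tate weights in $[0,r]$, together with all quotients of such lattices. When $er=p-1$ the lattices are classified by a Fontaine-Laffaille module and a solution of an explicit Artin-Schreier equation. The bound $er\le p-2$ is optimal for every $R$. Over $\OO_K\llbracket t_1,\dots,t_d\rrbracket$ the classification holds up to isogeny exactly when $d=0$ or $er\le p-1$.
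\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be any prime, $k$ a perfect field of characteristic $p$, $W=W(k)$, and $K$ a totally ramified extension of $W[1/p]$ of degree $e$. Choose a uniformizer $\pi$, and let $E(u)\in W[u]$ be its minimal polynomial, rescaled by a unit so that $E(0)=p$. Our base ring is $R=R_0\otimes_W\OO_K$. Here $R_0$ is either $W\llbracket t_1,\dots,t_d\rrbracket$, in which case we put $x_i=1+t_i$, or a small ring, meaning a connected ring which is $p$-adically completed \'etale over $W\langle x_1^{\pm1},\dots,x_d^{\pm1}\rangle$. Put $x_0=u$ and $\partial_i=\partial/\partial x_i$, and give $\GS=R_0\uu$ the Frobenius lift with $\varphi(x_i)=x_i^p$.

Fix an integer $r\ge1$. Let $G_R$ be the \'etale fundamental group of $R[1/p]$, and let $\Rep(G_R)$ be the category of $G_R$-stable lattices in crystalline representations $V$ with Hodge-Tate weights in $[0,r]$. The cyclotomic character has weight $1$, and we write $D(V)=\Dcris(V(-r))$. In the unramified case these lattices are described by linear algebra over the base ring itself.

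\begin{theorem}[\cite{FL} for $d=0$, \cite{Hok} in general]\label{known}
If $e=1$ and $r\le p-2$, then $\Tcris(M)=(\Fil^r(M\otimes_R\Acris(R)))^{\varphi_r=1}$ is an equivalence from the category of $p$-torsion free Fontaine-Laffaille modules with connection over $R$ to $\Rep(G_R)$.
\end{theorem}

We extend this theorem to ramified bases and to modules with torsion, and we find the exact range in which it holds. For $e>1$ the Frobenius and the Hodge filtration live over different rings, so the usual strong divisibility condition has no meaning. We replace it as follows.

\begin{definition}\label{def}
A \emph{Fontaine-Laffaille module} over $R$ is a quadruple $(M,\nabla,N,\phi)$ where:
\begin{itemize}
\item $M$ is a finitely generated $R_0$-module with an integrable connection $\nabla=(\nabla_1,\dots,\nabla_d)$. On $M\uu$ we also put $\nabla_0=\partial_0$.
\item $N\subset M\uu$ is an $\GS$-submodule containing $E^rM\uu$, with $E\nabla_i(N)\subset N$ for $0\le i\le d$.
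\item $\phi:N/uN\to M$ is $\varphi$-semilinear, and $\nabla_i\phi(f)=x_i^{p-1}\phi(E\nabla_if)$ for $f\in N$ and $1\le i\le d$.
\item The linearization $\varphi^*(N/uN)\to M$ of $\phi$ is bijective.
\end{itemize}
These form a category $\MF(R)$. Its $p$-torsion free objects form the full subcategory $\MFf(R)$.
\end{definition}

For $e=1$ and $r\le p-1$ this is the category of Faltings \cite{Fal}, and $N$ is the Rees module of the filtration (Remark \ref{unram}). In general, an object of $\MFf(R)$ is a $\nabla$-stable $R_0$-lattice $M$ in a filtered $(\varphi,\nabla)$-module $D$ such that $M$ is generated by
\[
\{\,p^{-r}\varphi_D(f(0))\ :\ f\in M[u],\ \ f^{(j)}(\pi)\in\Fil^{r-j}D_K\ \text{ for }0\le j<r\,\}.
\]
Let $\bA$ be the $p$-adic completion of $\Ainf(R)[\,[\pi^\flat]^n/n!\,]_{n\ge1}$. It equals $\Acris(R)$ when $e=1$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $er\le p-2$. The functor
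\[
\Tcris(M)=(\Fil^r(M\otimes_{R_0}\bA))^{\varphi_r=1}
\]
from the abelian category $\MF(R)$ to $\Z_p$-representations of $G_R$ is exact and fully faithful. It restricts to an equivalence
\[
\MFf(R)\xrightarrow{\ \sim\ }\Rep(G_R),
\]
and its essential image consists of all quotients of objects of $\Rep(G_R)$.
\end{theorem}

At the boundary one more piece of data is needed. The next theorem includes the case $e=1$, $r=p-1$, and it allows $p=2$.

\begin{theorem}\label{boundary}
Suppose that $er=p-1$. Let $c\in k$ be the reduction of the leading coefficient of $E$, and put $\kappa=c^{-pr}$. Then $\Rep(G_R)$ is equivalent to the category of pairs $(M,\eta)$, where $M\in\MFf(R)$ and $\eta\in\End_{R_0}(M/pM)$ satisfies
\begin{equation}\label{AS}
\eta(\phi(f))+\phi(E\partial_0f)=\kappa\,\varphi_D\bigl(\eta(f(0))\bigr)\quad\text{in $M/pM$, for all }f\in N.
\end{equation}
\end{theorem}

Both equivalences are \emph{compatible with $\Dcris$}: if $M$ corresponds to $\Lambda$, then $D(\Lambda[1/p])\cong M[1/p]$ functorially. One would most like Theorem \ref{main} for all $e$ when $r\le p-2$, or at least an equivalence up to isogeny for all $e$ and $r$. Neither holds in general.

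\begin{theorem}\label{optimal}
\begin{enumerate}
\item If $er\ge p-1$, then for no base ring $R$ is there an equivalence $\MFf(R)\simeq\Rep(G_R)$ compatible with $\Dcris$.
\item Let $R=\OO_K\llbracket t_1,\dots,t_d\rrbracket$. There is an equivalence $\MFf(R)\otimes\Q\simeq\Rep(G_R)\otimes\Q$ compatible with $\Dcris$ if and only if $d=0$ or $er\le p-1$.
\end{enumerate}
\end{theorem}

In particular, there is a strongly divisible module with connection over $W\llbracket t\rrbracket$, with filtration in $[0,p]$, which comes from no Galois representation. We do not settle the analogue of (2) for small rings when $er\ge p-1$.

The proofs use divided powers of $u$ in place of divided powers of $E$. When $er\le p-1$, a Kisin module can be recovered from its base change to the divided power ring in $u$, given the datum $\eta$ at the boundary. If the Kisin module is crystalline, Taylor's formula shows that this base change is constant. This is the content of Section \ref{prelim}. In Section \ref{surj} we build the Kisin module of a lattice, starting from the Shilov point. In Section \ref{torsion} we show that every Fontaine-Laffaille module is a quotient of a $p$-torsion free one. The same construction gives the main counterexample of Section \ref{sharp}.

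The functor for $e=1$ is due to Faltings \cite{Fal}, who proved full faithfulness over small rings, also for torsion modules. For smooth formal schemes, Theorem \ref{known} was also proved by Imai, Kato and Youcis \cite{IKY}. Over a ramified base, descriptions by finite modules are classical for $d=0$ and $r=1$: these are the Honda systems of Fontaine \cite{Fon} and Conrad \cite{Con}. For $d=0$ and any $r$, the lattice $M\subset D(V)$ attached to $\Lambda$ was introduced and studied by Liu \cite{Liu12}, and Theorem \ref{main} determines which lattices occur. Encoding a filtration by a lattice along $E=0$ is the point of view of Kisin \cite{Kis} and of Genestier and Lafforgue \cite{GL}.

Other classifications over ramified bases use larger coefficient rings. Modules over Breuil's non-noetherian ring $S$ are used by Breuil \cite{Bre}, Caruso \cite{Car} and Liu \cite{Liu08} for $d=0$, by W\"urthen \cite{Wur} for smooth bases and $r\le p-2$, and by Diaz-Wahl \cite{DW} for semistable bases and $er\le p-2$. Prismatic $F$-crystals apply for all $e$ and $r$, by Du, Liu, Moon and Shimizu \cite{DLMS} and by Guo and Reinecke \cite{GR}. We do not use these classifications, but several of our arguments adapt known methods, as indicated where they occur.

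\section{Preliminary Results on Fontaine-Laffaille Modules and Kisin Modules}\label{prelim}

\subsection{Base Ring Conventions}
After enlarging $k$ we may assume that $R_0/p$ is geometrically integral. Let $R_{0,L}$ be the $p$-adic completion of $(R_0)_{(p)}$, with residue field $k_L$, and put $L=R_{0,L}\otimes_WK$. Let $k_g$ be the perfection of $k_L$, and put $R_{0,g}=W(k_g)$ and $K_g=R_{0,g}\otimes_WK$. There are $\varphi$-equivariant embeddings $R_0\subset R_{0,L}\subset R_{0,g}$. A subscript $L$ or $g$ marks an object formed over one of these rings.

The Frobenius of $\GS$ is finite free, with basis the monomials in $x_0,\dots,x_d$ with exponents less than $p$. The same monomials form a basis for the Frobenius of $\GS_L$. We write $\gamma_n(a)=a^n/n!$, and use multi-index notation.

\subsection{The Category of Fontaine-Laffaille Modules}
In this subsection $e$ and $r$ are arbitrary. The next result extends \cite[Theorem 2.1]{Fal}.

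\begin{proposition}\label{abelian}
The category $\MF(R)$ is abelian, and kernels and cokernels are formed componentwise. For each object, $M$ is locally a direct sum of modules $R_0$ and $R_0/p^n$, and $N$ is locally a direct sum of modules $\GS$ and $\GS/p^n$.
\end{proposition}

\begin{proof}
Suppose we are given finitely generated modules $M$ over $R_0$ and $N$ over $\GS$, a map $N\to M\uu$ which is bijective after inverting $E$, and an isomorphism $\varphi^*(N/uN)\cong M$. Let $I$ and $J$ be the $j$th Fitting ideals of $M$ and $N$. As $\GS/E$ is flat over $R_0$, the element $E$ is a nonzerodivisor on $\GS/I\GS$. Hence $J\subset I\GS$, and
\[
I=\varphi(J(0))R_0\subset\varphi(I)R_0 .
\]
If $I\ne0$, write $I=p^aI'$ with $I'\not\subset pR_0$. The image of $I'$ in the noetherian domain $R_0/p$ is nonzero and lies in its own $p$th power, so $I'=R_0$. Then $J=p^aJ'$ with $\varphi(J'(0))R_0=R_0$, so $J'=\GS$.

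Thus each Fitting ideal of $M$ and $N$ is zero or is generated by a power of $p$. Over a local ring, a presentation matrix with this property can be diagonalized with powers of $p$ and zeros on the diagonal. So $M$ and $N$ have the stated form. In particular $E$ and $u$ are nonzerodivisors on $N$, and $N\to M\uu$ is injective.

This applies to the componentwise cokernel of a morphism $M_1\to M_2$, which is therefore a Fontaine-Laffaille module. The image and cokernel of $N_1\to N_2$ are $u$-torsion free, so the kernel commutes with reduction modulo $u$. As $\varphi$ is flat, the componentwise kernel is also a Fontaine-Laffaille module.
\end{proof}

The connection is automatically quasi-nilpotent. Indeed, a product of $r+1$ of the operators $E\nabla_i$ with $i\ge1$ maps $N$ into $EN$. So $M/p=\varphi^*(N/(p,u))$ has a finite horizontal filtration whose graded pieces are generated by horizontal sections.

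\begin{remark}\label{unram}
Let $e=1$ and $r\le p-1$. The operator $E\,\partial/\partial E$ acts on $E^jM$ by $j$, and $0,\dots,r-1$ are distinct modulo $p$. Hence
\[
N=\bigoplus_{j<r}E^j\,\Fil^{r-j}M\ \oplus\ E^rM\uu
\]
for a unique filtration of $M$. Stability under the $E\nabla_i$ is Griffiths transversality. With $\varphi_i(m)=\phi(E^{r-i}m)$, Definition \ref{def} becomes that of \cite{Fal}. So $\MFf(R)$ is the category in Theorem \ref{known}, where over a small ring ``finite free'' is to be read as ``finite projective''.
\end{remark}

A \emph{filtered $(\varphi,\nabla)$-module} is a finite projective $R_0[1/p]$-module $D$ with an integrable connection, a horizontal Frobenius $\varphi_D$ with bijective linearization, and a Griffiths transversal filtration of $D_K=D\otimes_W\OO_K$ by direct summands. We always require $\Fil^0D_K=D_K$ and $\Fil^{r+1}D_K=0$. For a finitely generated $R_0$-submodule $M\subset D$, put
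\[
N(M)=\{f\in M\uu: f^{(j)}(\pi)\in\Fil^{r-j}D_K\text{ for }0\le j<r\},\qquad\phi(f)=p^{-r}\varphi_D(f(0)).
\]
Let $\Phi(M)$ be the $R_0$-span of $\phi(N(M))$. We call $M$ a \emph{strongly divisible lattice} if $M[1/p]=D$ and $\Phi(M)=M$.

\begin{lemma}\label{sd}
If $M$ is a strongly divisible lattice, then $M$ and $N(M)$ are projective. The objects of $\MFf(R)$ are exactly the $\nabla$-stable strongly divisible lattices in filtered $(\varphi,\nabla)$-modules.
\end{lemma}

\begin{proof}
The module $M\uu/N(M)$ is $p$-torsion free and killed by $E^r$, so it is $u$-torsion free. Thus $N(M)/uN(M)$ embeds in $M$, and the linearization of $\phi$ is injective. So a $\nabla$-stable strongly divisible lattice is a Fontaine-Laffaille module. Projectivity follows from the proof of Proposition \ref{abelian}, which does not use $\nabla$.

Conversely, let $M\in\MFf(R)$ and $D=M[1/p]$. As $N$ is projective, $N/p\to M\uu/p$ is injective, so $N=M\uu\cap N[1/p]$. Taylor expansion at $\pi$ identifies $(M\uu/E^r)[1/p]$ with $\bigoplus_{j<r}(u-\pi)^jD_K$. The image of $N[1/p]$ is stable under $(u-\pi)\partial_0$, so it equals $\bigoplus_{j<r}(u-\pi)^j\Fil^{r-j}D_K$ for a transversal filtration. Its graded pieces are summands of $(N/EN)[1/p]$, hence projective, and $N=N(M)$. Put $\varphi_D(m)=\phi(E^rm)$. Since $p^rf\equiv E^rf(0)$ modulo $uN$, we get $\phi(f)=p^{-r}\varphi_D(f(0))$.
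\end{proof}

\subsection{Review of Period Rings}
Let $\overline R$ be the normalization of $R$ in the universal cover of $R[1/p]$. Let $\Ainf=W(\overline R^\flat)$, $\Acris$, $\Bcris$, $\BdR^+$ and $\BdR$ be the horizontal period rings of \cite{Bri}. Choose compatible $p$-power roots of $\pi,x_1,\dots,x_d$. They generate an $R$-algebra $R_\infty$, with stabilizer $G_\infty\subset G_R$. Their Teichm\"uller lifts define a $\varphi$-equivariant map $\GS\to\Ainf$. This map is injective modulo $p$, and $E$ generates the kernel of $\theta:\Ainf\to\widehat{\overline R}$.

Put $\mu=[\epsilon]-1$ and $\mu_n=\varphi^{-n}(\mu)$, so that $\mu$ is a unit multiple of $E\mu_1$. Put $\widetilde A=W(\overline R^\flat[1/u])$, and let $\OO_{\mathcal E}$ be the $p$-adic completion of $\GS[1/u]$. If $D$ has a quasi-nilpotent connection, then $G_R$ acts on $D\otimes_{R_0}\Bcris$ by
\begin{equation}\label{taylor}
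g(m\otimes a)=\sum_{I\in\mathbb N^d}\nabla^I(m)\otimes\gamma_I(gx-x)\,g(a).
\end{equation}
We write $\varphi_r=p^{-r}\varphi_D\otimes\varphi$. We use the following standard facts.

\begin{enumerate}
\item[(P1)] The functor $V\mapsto D(V)$ is fully faithful on crystalline representations and commutes with base change, and subrepresentations of crystalline representations are crystalline. A representation $V$ is crystalline with $D(V)\cong D$ if and only if there is a $G_R$-equivariant isomorphism $V\otimes\Bcris\cong D\otimes_{R_0}\Bcris$ taking $1\otimes\varphi$ to $\varphi_r$, and taking $V\otimes\BdR^+$ to the $\BdR^+$-span of $N(M)$ for a lattice $M\subset D$. This is \cite[Ch.~8]{Bri}, restated by taking horizontal sections.
\item[(P2)] The $G_\infty$-invariants of $\widehat{\overline R}[1/p]$ are $\widehat R_\infty[1/p]$. The ring $\overline R^\flat$ is integrally closed in $\overline R^\flat[1/u]$, and $\varphi-1$ is surjective on $\widetilde A$. These follow from tilting and almost purity \cite{Sch}.
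\item[(P3)] The functor $\mathcal M\mapsto T=(\mathcal M\otimes\widetilde A)^{\varphi=1}$ is an equivalence from finite projective \'etale $\varphi$-modules over $\OO_{\mathcal E}$ to finite free $\Z_p$-representations of $G_\infty$. It commutes with base change, and $T\otimes\widetilde A=\mathcal M\otimes\widetilde A$. See \cite[Prop.~7.7]{Kim} and \cite[Prop.~2.16]{DLMS}.
\end{enumerate}

\subsection{Divided Powers of $u$}
\emph{From here to the end of Section \ref{surj} we assume $er\le p-1$.} Let $A$ be one of $\GS$, $\GS_L$, $\GS_g$, $\Ainf$. It is $(p,u)$-adically complete and flat over $W[u]$. Let $A^{\pd}$ be the $p$-adic completion of $A\otimes_{W[u]}W[\gamma_n(u):n\ge1]$. It is $p$-torsion free, and
\begin{equation}\label{modp}
A^{\pd}/p=(A/(p,u^p))[X_1,X_2,\dots]/(X_1^p,X_2^p,\dots),\qquad X_i=\gamma_{p^i}(u).
\end{equation}
We write $\bA=\Ainf^{\pd}$ and
\[
\Gamma=\GS^{\pd}=\Bigl\{\sum a_n\gamma_n(u):a_n\in R_0,\ a_n\to0\Bigr\}.
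\]
Put $z=u^p/p$. Then $\gamma_j(z)$ is a unit multiple of $\gamma_{pj}(u)$, and $\varphi(E)/p\in1+zW[u]$ is a unit of $A^{\pd}$.

In $W[u]/E^r$ the element $u^{er}$ is divisible by $p$. Since $v_p(n!)\le(n-1)/(p-1)$, we get $\gamma_n(u)\in u\cdot W[u]/E^r$ for $n\ge1$. This defines a map $\rho:A^{\pd}\to A/E^r$, whose kernel we call $\Fil^rA^{\pd}$. Thus $A^{\pd}=A+\Fil^rA^{\pd}$. Put $\overline A=A/(p,u)$, and write $a\mapsto\bar a$ for the map $A^{\pd}\to\overline A$ induced by $\rho$.

Put $\psi=\varphi(E)^{-r}\varphi$. If $er=p-1$, let $\kappa$ be as in Theorem \ref{boundary}. If $er\le p-2$, put $\kappa=0$.

\begin{lemma}\label{key}
There is an $A$-linear derivation $\delta:A^{\pd}\to\overline A$, whose values $\delta(\gamma_n(u))$ lie in $k$ and do not depend on $A$, with the following properties.
\begin{enumerate}
\item $\delta=0$ if $er\le p-2$, and $\delta(z)=1$ if $er=p-1$.
\item For $y\in\Fil^rA^{\pd}$ we have $\psi(y)\in A^{\pd}$ and $\psi(y)\equiv\kappa\,\delta(y)^pz$ modulo $A+pA^{\pd}$.
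\item Put $A_0=\ker\delta$ and $A_n=A+p^nA^{\pd}$ for $n\ge1$. Then $\psi(A_n\cap\Fil^rA^{\pd})\subset A_{n+1}$ for all $n\ge0$, and $A\to\bigcap_nA_n$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_n$ be the quotient in the Euclidean division of $u^n$ by $E^r$. Then $y_n=E^rq_n/n!$ lies in $\gamma_n(u)+W[u]$. The ideal $\Fil^rA^{\pd}$ is topologically spanned over $A$ by $E^r$ and the $y_n$ with $n\ge p$.

The roots of $E$ have valuation $1/e\ge1/(p-1)$. So the coefficient of $u^j$ in $q_n$ has valuation at least $(n-er-j)/(p-1)$. Let $s(n)$ be the sum of the base $p$ digits of $n$. By Legendre's formula, the coefficient of $\gamma_{pj}(u)$ in $\psi(y_n)=\varphi(q_n)/n!$ has valuation at least
\[
\frac{(p-1)j-s(j)+s(n)-er}{p-1}.
\]
This bound always exceeds $-1$, so $\psi(y_n)\in A^{\pd}$. It is positive for $j\ge2$, because then $(p-1)j-s(j)\ge p-1$. For $j=1$ it is positive unless $er=p-1$ and $n$ is a power of $p$. This proves (2) when $er\le p-2$.

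If $er=p-1$, we get $\psi(y_n)\equiv\kappa_nz$ with $\kappa_n\in k$, and $\kappa_n=0$ unless $n$ is a power of $p$. The leading coefficient of $q_p$ gives $\kappa_p=-\kappa$. Using \eqref{modp}, define $\delta$ by $\delta(X_i)=(\kappa_{p^i}/\kappa)^{1/p}$. It kills $\gamma_n(u)$ when $n$ is not a power of $p$. So (1) and (2) hold.

The inclusion in (3) follows from (2) when $n=0$. For $n\ge1$ it follows from (2), the relation $pz\in A$, and the equality $A_n\cap\Fil^rA^{\pd}=E^rA+p^n\Fil^rA^{\pd}$. By flatness, the kernel of $A\to A^{\pd}/p^n$ is generated by the $p^au^j$ with $a+v_p(j!)\ge n$. It is open and contained in $(p,u)^n$. The last claim follows because $A$ is complete.
\end{proof}

\subsection{Kisin Modules and Windows}

\begin{definition}
A \emph{window} over $A^{\pd}$ is a triple $(P,Q,\alpha)$. Here $Q\subset P$ are finite projective $A$-modules with $E^rP\subset Q$, and $\alpha:\varphi^*Q\otimes_AA^{\pd}\to P^{\pd}=P\otimes_AA^{\pd}$ is an isomorphism. If $\alpha$ comes from an isomorphism $\varphi^*Q\to P$, we call the triple a \emph{Kisin module} over $A$.
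\end{definition}

Put $\Fil^rP^{\pd}=Q+P\otimes\Fil^rA^{\pd}$. The quotient $P^{\pd}/\Fil^rP^{\pd}=P/Q$ is $p$-torsion free, since $Q/p\to P/p$ is injective. Let $\varphi_r$ be the semilinear endomorphism of $P^{\pd}[1/p]$ with $\varphi_r(x)=\alpha(1\otimes x)$ for $x\in Q$, and put $F=\varphi(E)^r\varphi_r$. Then $F$ preserves $P^{\pd}$, and $\varphi_r(ym)=\psi(y)F(m)$. So $\varphi_r$ maps $\Fil^rP^{\pd}$ to $P^{\pd}$.

A morphism of windows is an $A^{\pd}$-linear map $P_1^{\pd}\to P_2^{\pd}$ respecting $\Fil^r$ and $\varphi_r$. A morphism of Kisin modules is such a map which is defined over $A$. Through $\mathfrak M=(Q,E^r\varphi_r)$, our Kisin modules are the usual projective Kisin modules of height at most $r$.

\begin{definition}
A \emph{rigidification} of a window is an additive map $\delta_P:P^{\pd}\to\overline P=P\otimes\overline A$ such that $\delta_P(ax)=\bar a\,\delta_P(x)+\delta(a)\bar x$ and
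\begin{equation}\label{rig}
\delta_P(\varphi_rx)=\kappa F(\delta_Px)\qquad\text{for }x\in\Fil^rP^{\pd}.
\end{equation}
\end{definition}

If $er\le p-2$, the zero map is the only rigidification. In general it is enough to check \eqref{rig} on $Q$. Indeed, the case $x=E^rm$ gives $\delta_P(Fm)=0$ for $m\in P$. Then for $x=ym$ with $y\in\Fil^rA^{\pd}$, both sides equal $\kappa\,\delta(y)^pF(\bar m)$. In particular, a Kisin module has the rigidification $1\otimes\delta$.

The next proof is a successive approximation of the kind used for Breuil's ring in \cite{CL} and \cite{Kim}.

\begin{proposition}\label{descent}
The functor from Kisin modules over $A$ to rigidified windows over $A^{\pd}$ is an equivalence.
\end{proposition}

\begin{proof}
Let $Y:P_1^{\pd}\to P_2^{\pd}$ be a morphism of rigidified windows between Kisin modules. Then $Y(P_1)\subset P_2\otimes A_0$. Suppose that $Y(P_1)\subset P_2\otimes A_n$. For $x\in Q_1$ we have $Yx\in Q_2+P_2\otimes(A_n\cap\Fil^rA^{\pd})$. So $Y\varphi_rx=\varphi_rYx$ lies in $P_2\otimes A_{n+1}$. Since $\varphi_r(Q_1)$ generates $P_1$, induction and Lemma \ref{key}(3) give $Y(P_1)\subset P_2$. This proves full faithfulness.

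Now let $(P,Q,\alpha,\delta_P)$ be a rigidified window. Let $1+Z$ be an automorphism of $P^{\pd}$ with $Z\in\End(P)\otimes\Fil^rA^{\pd}$. It preserves $\Fil^rP^{\pd}$. Pulling $\varphi_r$ back along it replaces $\alpha$ by
\[
\alpha'=(1+Z)^{-1}\alpha\,(1+Z'),\qquad Z'=\varphi^*(E^r)\circ\psi(Z)\circ\varphi^*(\iota),
\]
where $\iota:Q\to P$ and $E^r:P\to Q$ are the natural maps. The same construction applied to $(1+Z)^{-1}$ gives an inverse of $1+Z'$. So $(P,Q,\alpha')$ is an isomorphic window.

We first arrange that $\delta_P=1\otimes\delta$. This is only an issue if $er=p-1$. Lift the linear map $\delta_P|_P$ to $\eta\in\End(P)$, and choose $y\in\Fil^rA^{\pd}\cap(z+uW[u])$. Then $y$ is nilpotent modulo $p$, and $\delta_P$ kills $(1-y\eta)P$. So $Z=-y\eta$ works. Now \eqref{rig} says that $\alpha$ has coefficients in $A_0$.

Suppose that $\alpha$ has coefficients in $A_n$. Write $\alpha=\beta+\zeta$, where $\beta$ is defined over $A$ and $\zeta$ has coefficients in $A_n\cap p^n\Fil^rA^{\pd}$. The map $\beta$ is bijective, since it is so modulo $E^r$. Take $Z=\zeta\beta^{-1}$. Then $\alpha'=\beta(1+Z')$ has coefficients in $A_{n+1}$, by Lemma \ref{key}(3), and $\delta_P$ is unchanged. As $Z$ and $Z'$ are divisible by $p^n$, this process converges. In the limit $\alpha$ has coefficients in $A$. It is bijective over $A$, as one sees by applying $\rho$.
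\end{proof}

Let $M\subset D$ be a strongly divisible lattice and $f\in N(M)$. Then $E^j\partial_0^jf\in N(M)$ for all $j$, and
\begin{equation}\label{phir}
(p^{-r}\varphi_D\otimes\varphi)(f)=\sum_{j\ge0}\phi(E^j\partial_0^jf)\,\gamma_j(z)\ \in\ M\otimes\Gamma .
\end{equation}
The terms with $j>r$ are divisible by $p^{j-r}$, and $\gamma_j(z)$ is nilpotent modulo $p$ for $j\ge1$. So \eqref{phir} makes $(M\uu,N(M))$ into a window, which we denote by $M\otimes\Gamma$.

A rigidification $\delta_M$ of $M\otimes\Gamma$ is determined by the linear map $\eta$ which it induces on $M/pM$. If $er=p-1$, then $\delta$ kills $\gamma_j(z)$ for $2\le j\le r$. So \eqref{rig} for $x=f$ is exactly \eqref{AS}. Hence the pairs in Theorem \ref{boundary} are the objects of $\MFf(R)$ with a rigidification.

We now recognize the windows of the form $M\otimes\Gamma$. Put $\Fil^r(D\otimes\Gamma)=(N(M)+M\otimes\Fil^r\Gamma)[1/p]$ for any lattice $M$ in $D$. The first half of the proof is close to Liu's argument for the monodromy operator \cite[\S3.5]{Liu08}.

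\begin{proposition}\label{constant}
Let $P$ be a window over $\Gamma$, with an identification $P^{\pd}[1/p]=D\otimes_{R_0}\Gamma$ respecting $\varphi_r$ and $\Fil^r$. Then $P^{\pd}=M\otimes\Gamma$ as windows, for a strongly divisible lattice $M\subset D$.
\end{proposition}

\begin{proof}
The operator $\partial_0$ acts on $D\otimes\Gamma$, and $E\partial_0$ preserves $\Fil^r(D\otimes\Gamma)$. Let $a\ge0$ be minimal such that $\partial=p^a\partial_0$ preserves $P^{\pd}$, and suppose that $a\ge1$. For $x\in Q$ we have $E\partial x\in\Fil^rP^{\pd}$ and
\[
\partial\varphi_r(x)=u^{p-1}\,\frac p{\varphi(E)}\,\varphi_r(E\partial x).
\]
As $\varphi_r(Q)$ generates $P^{\pd}$ and $er\le p-1$, we get
\[
\partial P^{\pd}\subset(p,u^{p-1})P^{\pd}\subset(p,E^r)P^{\pd}.
\]
So we can write $E\partial x=E^{r+1}x'+px''$, and necessarily $x''\in\Fil^rP^{\pd}$. Then $\varphi_r(E\partial x)=\varphi(E)F(x')+p\varphi_r(x'')$ is divisible by $p$. Hence $\partial P^{\pd}\subset pP^{\pd}$, contradicting minimality. Thus $\partial_0$ preserves $P^{\pd}$.

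Put $M=\{x(0):x\in P^{\pd}\}$, a lattice in $D$. The convergent series
\[
x(0)=\sum_n\gamma_n(-u)\,\partial_0^nx,\qquad x=\sum_n(\partial_0^nx)(0)\,\gamma_n(u)
\]
show that $P^{\pd}=M\otimes\Gamma$. As $P/Q$ is $p$-torsion free, $\Fil^rP^{\pd}=N(M)+M\otimes\Fil^r\Gamma$. The image of this submodule under $\varphi_r$ generates $M\otimes\Gamma$. For $m\in M$ and $y\in\Fil^r\Gamma$, the value of $\varphi_r(ym)$ at $u=0$ is $\psi(y)(0)\,\phi(E^rm)$, which lies in $\Phi(M)$. So setting $u=0$ gives $\Phi(M)=M$.
\end{proof}

\subsection{Functors to Galois Representations}
For a Kisin module $P$ over $\GS$, put $T(P)=(P\otimes\widetilde A)^{\varphi_r=1}$. We write $P_{\inf}=P\otimes_{\GS}\Ainf$, and similarly $Q_{\inf}$.

\begin{lemma}\label{periods}
We have $\mu_1^rQ_{\inf}\subset T(P)\otimes\Ainf\subset Q_{\inf}$. The map $\varphi_r-1:Q_{\inf}\to P_{\inf}$ is surjective.
\end{lemma}

\begin{proof}
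Let $H$ be finite projective over $\Ainf$, and let $a:H\to\varphi^*H$ be linear. We claim that if $x\in H\otimes\widetilde A$ and $1\otimes x-a(x)\in\varphi^*H$, then $x\in H$. We may assume that $H$ is free. Modulo $p$, the coordinates of $x$ satisfy equations $v_i^p=\sum_ja_{ij}v_j+b_i$ over $\overline R^\flat$. They are therefore integral, and lie in $\overline R^\flat$ by (P2). Subtracting a lift, dividing by $p$ and repeating proves the claim.

Take $H=Q_{\inf}$ and $a=\alpha^{-1}\iota$. With (P2) and (P3), this gives the second inclusion and the surjectivity. Next, extend $\lambda\in T(P)^\vee$ to a linear form on $Q\otimes\widetilde A$. Then $\lambda'=\mu_1^r\lambda$ satisfies $\varphi^*\lambda'=\lambda'\circ(\mu/\mu_1)^r\alpha$, and $(\mu/\mu_1)^r\alpha$ maps $\varphi^*Q_{\inf}$ to $Q_{\inf}$. By the claim, $\lambda'\in Q_{\inf}^\vee$. This is the first inclusion.
\end{proof}

There are natural maps $\Acris\to\bA\to\BdR^+$. The second exists because $\gamma_n(\pi)\in\OO_K$, so that the $\gamma_n(u)$ are bounded modulo each power of $E$. As $u^p\in(p,E)$, the Frobenius of $\bA$ factors through $\Acris$. Put $\bB=\bA[1/p\mu]$. By pulling back along $\varphi:\bB\to\Bcris$, we see that $\Bcris$ may be replaced by $\bB$ in (P1).

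We need Kisin's theorem only over a perfect residue field.

\begin{theorem}[{\cite[1.2.6, 1.3.15, 2.1.5, 2.1.15]{Kis}}]\label{kisin}
Let $R=\OO_K$, $\Lambda\in\Rep(G_R)$ and $D=D(\Lambda[1/p])$. There is a Kisin module $P$ over $W\uu$ with $T(P)=\Lambda|_{G_\infty}$. The resulting isomorphism $P\otimes\bB\cong\Lambda\otimes\bB\cong D\otimes\bB$ comes from an isomorphism $P^{\pd}[1/p]\cong D\otimes\Gamma$ respecting $\varphi_r$ and $\Fil^r$.
\end{theorem}

This is the covariant form of the statement. Because of the Tate twist, the isomorphism differs from Kisin's by the $r$th power of the unit $\prod_{n\ge1}(\varphi^n(E)/p)$ of $\Gamma$.

Let $M\in\MFf(R)$ be rigidified. By base change, $M_{\bA}=M\otimes_{R_0}\bA$ is a rigidified window over $\bA$, and $G_R$ acts on it by \eqref{taylor}. Put
\[
\Tcris(M)=\{x\in\Fil^rM_{\bA}:\varphi_r(x)=x,\ \delta_M(x)=0\}.
\]
The last condition is empty when $er\le p-2$.

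\begin{proposition}\label{cris}
Let $P$ be the Kisin module corresponding to $M\otimes\Gamma$. Then $\Tcris(M)=T(P)$. It is stable under $G_R$, it lies in $\Rep(G_R)$, and $D(\Tcris(M)[1/p])=M[1/p]$.
\end{proposition}

\begin{proof}
An element of $\Tcris(M)$ is a morphism of rigidified windows from the Kisin module $(\Ainf,\Ainf,\mathrm{id})$ to $M_{\bA}$. So $\Tcris(M)=Q_{\inf}^{\varphi_r=1}=T(P)$, by Proposition \ref{descent} and Lemma \ref{periods}.

The action of $g\in G_R$ commutes with $\varphi_r$, since $\varphi_D$ is horizontal. We have $gx_i-x_i\in E\mu_1\Ainf$ for $0\le i\le d$. For $f\in N$, Taylor's formula gives
\[
g(f)\equiv\sum_{J\in\mathbb N^{d+1},\ |J|<r}\nabla^J(f)\,\gamma_J(gx-x)\pmod{M\otimes\Fil^r\bA}.
\]
Here $J!$ is a unit and $E^{|J|}\nabla^Jf\in N$. So $g$ preserves $\Fil^rM_{\bA}$.

The derivation $\delta$ commutes with $g$, because $[\epsilon]$ maps to $1$ in $\Ainf/(p,u)$. For $|I|=n>0$, the element $\gamma_I(gx-x)$ lies in $\mu_1^n\gamma_n(E)\Ainf$, so it maps to $0$ in $\Ainf/(p,u)$. It is also killed by $\delta$: if $n<p$ it lies in $\Ainf$, and if $n\ge p$ we use $\bar\mu_1^{\,p}=0$. Hence $\delta_M$ commutes with $g$, and $\Tcris(M)$ is $G_R$-stable.

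By Lemma \ref{periods}, $\Tcris(M)\otimes\bB=M\otimes\bB$. As $\mu_1$ is a unit of $\BdR^+$, the same lemma gives $\Tcris(M)\otimes\BdR^+=Q\otimes\BdR^+=N\otimes\BdR^+$. Now apply (P1).
\end{proof}

\subsection{$\Tcris$ is Fully Faithful}

\begin{theorem}\label{ff}
The functor $\Tcris$ is fully faithful on rigidified objects of $\MFf(R)$.
\end{theorem}

\begin{proof}
By (P1), a map $h:\Tcris(M_1)\to\Tcris(M_2)$ comes from a unique morphism $f:M_1[1/p]\to M_2[1/p]$. For large $a$ we have $p^af(M_1)\subset pM_2$, so $p^af$ respects the rigidifications. It therefore induces a map of Kisin modules $P_1\to P_2$, which becomes $p^ah\otimes1$ over $\widetilde A$. As $\GS/p\to\widetilde A/p$ is injective, this map is divisible by $p^a$. So $f$ is itself a morphism of rigidified windows $M_1\otimes\Gamma\to M_2\otimes\Gamma$. In particular $f(M_1)\subset M_2$.
\end{proof}

\section{Essential Surjectivity of $\Tcris$}\label{surj}

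In this section we prove the following theorem. With Theorem \ref{ff}, it gives Theorem \ref{boundary} and the $p$-torsion free part of Theorem \ref{main}.

\begin{theorem}\label{es}
Let $er\le p-1$ and $\Lambda\in\Rep(G_R)$. Then $\Lambda\cong\Tcris(M)$ for a rigidified object $M$ of $\MFf(R)$.
\end{theorem}

Put $D=D(\Lambda[1/p])$, and let $\mathcal M$ be the \'etale $\varphi$-module of $\Lambda|_{G_\infty}$. Extend $R\to\OO_{K_g}$ to a map $\jmath:\overline R\to\OO_{\overline K_g}$ which sends the chosen roots of $x_1,\dots,x_d$ to Teichm\"uller elements of $W(k_g)$. It induces maps of period rings compatible with $\GS\to\GS_g$.

\subsection{The Shilov Point}
Apply Theorem \ref{kisin} and Proposition \ref{constant} over $K_g$. We obtain a Kisin module $P_g$ and a rigidified strongly divisible lattice $(M_g,\eta_g)$ in $D\otimes W(k_g)$, with $P_g^{\pd}=M_g\otimes\Gamma_g$.

\begin{lemma}
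The pair $(M_g,\eta_g)$ is the base change of a rigidified strongly divisible lattice $(M_L,\eta_L)$ in $D\otimes R_{0,L}$.
\end{lemma}

\begin{proof}
The discrete valuation rings $O_n=\varphi^{-n}(R_{0,L})$ have dense union in $W(k_g)$. So $M_g$ comes from a lattice $M_n\subset D\otimes O_n$ for some $n$. By flatness, $N(M_n)$ generates $N(M_g)$. If $n\ge1$, then $\phi(N(M_n))$ lies in $D\otimes O_{n-1}$, and it generates $\Phi(M_g)=M_g$. So we may take $n=0$. The resulting lattice $M_L$ is strongly divisible, by faithful flatness.

Similarly, $\eta_g$ is defined over some $k_L^{1/p^n}$. If $n\ge1$, then \eqref{AS} for $f\in N(M_L)$ shows that it is defined over $k_L^{1/p^{n-1}}$.
\end{proof}

Proposition \ref{descent} now gives a Kisin module $P_L$ over $\GS_L$ and an isomorphism
\[
Y:P_L^{\pd}\xrightarrow{\ \sim\ }M_L\otimes\Gamma_L,
\]
whose base change to $W(k_g)$ is $P_g^{\pd}=M_g\otimes\Gamma_g$. By (P3), we have $P_g\otimes\OO_{\mathcal E,g}=\mathcal M\otimes\OO_{\mathcal E,g}$. The fields $k_L(\!(u)\!)$ and $k_g(\!(u)\!)$ have the same completed perfection, hence the same absolute Galois group. So this identification of \'etale $\varphi$-modules descends to $P_L\otimes\OO_{\mathcal E,L}=\mathcal M\otimes\OO_{\mathcal E,L}$.

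\subsection{The Kisin Module over $R$}
As in \cite{DLMS}, we intersect $\mathcal M$ with $P_L$. For $er<p-1$, projectivity of the intersection is noted there; for $r=1$ compare \cite{VZ}. We give a direct argument which covers all our cases.

\begin{lemma}\label{vanish}
Let $H$ be a finitely generated $\GS/p$-module whose localization at the prime $(u)$ is zero. If multiplication by $u^{er}$ on $\varphi^*H$ factors through $H$, then $H=0$.
\end{lemma}

\begin{proof}
Let $J$ be the annihilator of $H$. By flatness, $\varphi(J)$ generates the annihilator of $\varphi^*H$. So for $a\in J$ we can write $u^{er}a=\sum b_ia_i^p$ with $a_i\in J$. Compare the coefficients of $u^{er}$. Since $er<p$, we find $J(0)\subset J(0)^p$ in $R_0/p$. By assumption $J(0)\ne0$. So $J(0)$, and hence $J$, is the unit ideal.
\end{proof}

\begin{proposition}\label{purity}
There is a Kisin module $P$ over $\GS$ with compatible identifications $P\otimes\OO_{\mathcal E}=\mathcal M$ and $P\otimes\GS_L=P_L$, and with $Q=P\cap Q_L$.
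\end{proposition}

\begin{proof}
Let $X$ stand for $P$ or $Q$. Put $X_n=(\mathcal M/p^n)\cap(X_L/p^n)$ inside $\mathcal M\otimes\OO_{\mathcal E,L}/p^n$. The module $\mathcal M/p^n$ is a summand of a finite free module over $(\GS/p^n)[1/u]$, and $(\GS/p^n)[1/u]\cap\GS_L/p^n=\GS/p^n$. So $X_n$ is finitely generated, and $X_n[1/u]=\mathcal M/p^n$. As $\GS_L$ is the completed localization of $\GS$ at $(p,u)$, we also have $X_n\otimes\GS_L=X_L/p^n$. The Frobenius maps of all these rings have a common basis, so $\varphi^*$ commutes with the intersection. Thus
\[
\varphi^*Q_n=P_n,\qquad E^rP_n\subset Q_n\subset P_n.
\]

Lemma \ref{vanish} therefore applies to $H=\mathrm{Ext}^i_{\GS/p}(Q_1,\GS/p)$ for $i\ge1$. As $\GS/p$ is regular, $Q_1$ and $P_1$ are projective. The lemma also applies to $H=\mathrm{coker}(Q_{n+1}\to Q_1)$. So the sequences
\[
0\to X_n\xrightarrow{\ p\ }X_{n+1}\to X_1\to0
\]
are exact. By induction the maps $X_{n+1}\to X_n$ are surjective. Hence $X=\varprojlim X_n$ is $p$-adically separated and $p$-torsion free, with $X/pX=X_1$. It is therefore finite projective over $\GS$, and the pair $(P,Q)$ has the required properties.
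\end{proof}

\subsection{Fontaine-Laffaille Data on $M$}
We have $T(P)=\Lambda$. So Lemma \ref{periods} and (P1) give a $G_\infty$-equivariant isomorphism
\[
Y':P\otimes\BdR\cong\Lambda\otimes\BdR\cong D\otimes\BdR .
\]
By Theorem \ref{kisin}, its base change along $\jmath$ is induced by $Y$.

\begin{lemma}
The map $Y$ restricts to an isomorphism $P^{\pd}[1/p]\cong D\otimes\Gamma$, and this isomorphism induces $Y'$.
\end{lemma}

\begin{proof}
The ring $\widehat R_\infty$ has a topological $R$-basis of monomials in $\pi,x_1,\dots,x_d$ with exponents in $\Z[1/p]\cap[0,1)$. The images of these monomials under $\jmath$ are orthogonal over $L$. So $\jmath$ is injective on $\widehat R_\infty[1/p]$, and only the elements of $R[1/p]$ are sent into $L$.

Let $y\in\Gamma_L[1/p]$ be a matrix coefficient of $Y$ or $Y^{-1}$, taken with respect to elements of $P$, $D$ and their duals. Let $b\in\BdR^{G_\infty}$ be the corresponding coefficient of $Y'$ or its inverse. Then
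\[
\jmath(b)=\sum_ny^{(n)}(\pi)\,\gamma_n(u-\pi).
\]
The generator $u-\pi$ of $\Fil^1\BdR$ is fixed by $G_\infty$. So by (P2), the leading coefficient of $b$ lies in $\widehat R_\infty[1/p]$. It follows that $b\in\BdR^+$ and $\theta(b)=y(\pi)\in R[1/p]$. Subtract $y(\pi)$, divide by $u-\pi$, and repeat. We find that all $y^{(n)}(\pi)$ lie in $R[1/p]$, and that $b$ is the Taylor series of $y$.

After multiplying by a power of $p$, assume that $y\in\Gamma_L$. Then $y^{(n)}(\pi)\in R[1/p]\cap\OO_L=R$, and these elements tend to $0$. Hence
\[
y^{(j)}(0)=\sum_n\gamma_n(-\pi)\,y^{(n+j)}(\pi)\in R\cap R_{0,L}=R_0
\]
for all $j$. Thus $y\in\Gamma$.
\end{proof}

This isomorphism respects $\varphi_r$ and $\Fil^r$, because it does so over $\Gamma_L$. By Proposition \ref{constant}, $P^{\pd}=M\otimes\Gamma$ for a strongly divisible lattice $M\subset D$. It inherits a rigidification from $P$.

\subsection{The $\nabla$ Structure}
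The induction in the next proof is a form of the argument in \cite[Remark 4.29]{BMS}.

\begin{lemma}
The lattice $M$ is stable under $\nabla$.
\end{lemma}

\begin{proof}
Fix $i\ge1$. Choose $\tau\in G_R$ which multiplies $x_i\in\Ainf$ by $[\epsilon]$ and fixes $x_j$ for $0\le j\le d$, $j\ne i$. It acts on $P_{\inf}[1/\mu]=\Lambda\otimes\Ainf[1/\mu]$. For $m\in P\subset D\otimes\Gamma$, formula \eqref{taylor} gives
\begin{equation}\label{first}
(\tau-1)m\equiv\mu\,x_i\nabla_i(m)\pmod{E^2(P\otimes\BdR^+)}.
\end{equation}
We claim that $(\tau-1)P\subset\mu\,\mu_n^{-r-1}P_{\inf}$ for all $n\ge0$. For $n=0$ this follows from $\mu^rP_{\inf}\subset\Lambda\otimes\Ainf\subset P_{\inf}$.

Assume the claim for $n$. The bijection $\varphi_r$ of $\Lambda\otimes\widetilde A$ commutes with $\tau$. It maps $Q$ into $P$ and $Q_{\inf}$ onto $P_{\inf}$. Hence $(\tau-1)Q\subset\mu_1\mu_{n+1}^{-r-1}Q_{\inf}$. Now $E^rP\subset Q$ and $\tau(E)=E$, while $\mu_1$ and $\mu_{n+1}$ are units of $\BdR^+$. So \eqref{first} gives
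\[
\mu_1^{-1}\mu_{n+1}^{r+1}(\tau-1)P\subset E^{-r}P_{\inf}\cap E(P\otimes\BdR^+)=EP_{\inf}.
\]
This is the claim for $n+1$.

We have $P/EP=M\otimes_W\OO_K$. So the claim and \eqref{first} show that $(\zeta_{p^n}-1)^{r+1}\nabla_i(M)\subset M\otimes\widehat{\overline R}$ for all $n\ge1$. Apply $\jmath$ and take $n$ large. Every linear form on $M$ then sends $\nabla_i(M)$ to elements of $R_0[1/p]$ of $p$-adic valuation greater than $-1$. Such elements lie in $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{es}]
By Lemma \ref{sd}, $M$ is a rigidified object of $\MFf(R)$. By Proposition \ref{cris}, $\Tcris(M)=T(P)=\Lambda$ as subgroups of $D\otimes\BdR$. Both Galois actions are induced by \eqref{taylor}, so they agree.
\end{proof}

\begin{remark}\label{matrix}
Let $er=p-1$. In a local basis of $M/pM$ consisting of elements $\phi(f)$, equation \eqref{AS} has the form
\[
\eta=B_0+B_1\eta^{(p)}B_2 .
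\]
Here $\eta^{(p)}$ is obtained by raising the entries of $\eta$ to the $p$th power, and $B_1$ is the matrix of $\kappa\varphi_D$. On the objects for which $\varphi_D$ is nilpotent modulo $p$, there is a unique solution, and it is respected by all morphisms. For these objects, Theorem \ref{boundary} involves no extra data.
\end{remark}

\section{Fontaine-Laffaille Modules with Torsion}\label{torsion}

\subsection{Resolutions}
A \emph{weak} Fontaine-Laffaille module is a quadruple as in Definition \ref{def}, except that the linearization of $\phi$ is only required to be surjective. In this subsection $e$ is arbitrary. The iteration below is modeled on the Higgs-de Rham flow of \cite{LSZ}.

\begin{proposition}\label{resolution}
Suppose that $r\le p-1$, or that $r=p$ and $R_0=W\llbracket t\rrbracket$. Every weak Fontaine-Laffaille module $M$ receives a surjective morphism from an object of $\MFf(R)$.
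\end{proposition}

\begin{proof}
Choose generators $f_a$ of $N$ and $m_b$ of $M$. Let $\mathcal J$ be the set of $J\in\mathbb N^{d+1}$ with $|J|\le r$ and $J\ne(r,0,\dots,0)$. Let $H_1$ be the free $\GS$-module on symbols $\ell_{a,J}$, for $J\in\mathcal J$, and $\ell_b$. Let $H_2$ be a second copy, with basis $\ell'_{a,J},\ell'_b$, and put $H=H_1\oplus H_2$. Give $\ell_{a,J}$ the weight $|J|$, and give every other basis vector the weight $r$. Let $N'\subset H$ have the basis $E^{\mathrm{wt}(\ell)}\ell$.

Define $\sigma:H\to M\uu$ by $\sigma(\ell_{a,J})=\nabla^Jf_a$, $\sigma(\ell_b)=m_b$ and $\sigma(H_2)=0$. It is surjective, and $\sigma(N')=N$. Put $M'=\varphi^*(N'/uN')=M_1'\oplus M_2'$, with the induced basis $v_{a,J},v_b,v'_{a,J},v'_b$. Let $\phi':N'\to M'$ be the canonical map. There is a unique linear map $q:M'\to M$ with $q\phi'=\phi\sigma$. It is surjective and kills $M_2'$. We will construct a connection on $M'$ and an isomorphism $H\cong M'\uu$.

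\emph{Step 1.} Call a connection $(\nabla_0,\dots,\nabla_d)$ on $H$ \emph{adapted} if $\nabla_i\ell_{a,J}=\ell_{a,J+1_i}$ whenever $J+1_i\in\mathcal J$. Then each $E\nabla_i$ preserves $N'$. We get a connection $\nabla'$ on $M'$ by setting $\nabla_i'\phi'(f)=x_i^{p-1}\phi'(E\nabla_if)$ for $i\ge1$. For $n\ge0$:
\begin{enumerate}
\item[(i)] $\nabla'$ modulo $p^{n+1}$ depends only on $\nabla$ modulo $p^n$;
\item[(ii)] if $\nabla$ is integrable modulo $p^n$, then $\nabla'$ is integrable modulo $p^{n+1}$;
\item[(iii)] if $\sigma$ is horizontal modulo $p^n$, then $q$ is horizontal modulo $p^{n+1}$.
\end{enumerate}
For (i), let $i\ge1$. The difference of two operators $\nabla_i$ kills the basis vectors of weight less than $r$. So $E$ times this difference maps $N'$ into $p^nE^{r+1}H\subset p^nEN'$, which $\phi'$ sends into $p^{n+1}M'$. For (ii), the curvature $[\nabla_i,\nabla_j]$ kills the basis vectors of weight less than $r-1$. So $E^2[\nabla_i,\nabla_j]$ also maps $N'$ into $p^nE^{r+1}H$. For (iii), $E(\sigma\nabla_i-\nabla_i\sigma)$ similarly maps $N'$ into $p^nE^{r+1}M\uu\subset p^nEN$.

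In particular, all adapted connections induce the same integrable connection $\nabla^{(1)}$ on $M'/p$, and $q$ is horizontal for it. Explicitly, $\nabla^{(1)}_iv_{a,J}=x_i^{p-1}v_{a,J+1_i}$ for $|J|<r$, and the other basis vectors are horizontal.

\emph{Step 2.} We choose lifts $\tilde f_a,\tilde m_b\in M'\uu$ of $f_a,m_b$, and a linear map $w_2:H_2\to(\ker q)\uu$. For a connection $\nabla'$ on $M'$ lifting $\nabla^{(1)}$, they define
\[
w_{\nabla'}:H\to M'\uu,\qquad\ell_{a,J}\mapsto(\nabla')^J\tilde f_a,\quad\ell_b\mapsto\tilde m_b,\quad w_{\nabla'}|_{H_2}=w_2,
\]
where the derivatives are taken in a fixed order. We want $w_{\nabla'}$ to be bijective. This is a condition modulo $p$, so it is enough to arrange it for one $\nabla'$.

Suppose that $r\le p-1$. Take any lifts in $M_1'\uu$, and add to them $\sum_{J\in\mathcal J}\gamma_J(x)v'_{a,J}$ and $v'_b$ respectively. Modulo $p$, the $M_2'$-component of $w_{\nabla'}|_{H_1}$ is unitriangular. So $w_{\nabla'}$ embeds $H_1$ as a direct summand with a free complement.

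Suppose that $r=p$ and $R_0=W\llbracket t\rrbracket$. We may assume that half of the $f_a$ are zero. Proceed in the same way, but omit $J=(0,p)$ from the sum. Modulo $p$, the operator $(\nabla'_1)^p$ is linear, kills $M'_2$, and sends $v_{a,J}$ to $-v_{a,J+1_1}$ when $|J|=p-1$. There are $p\ge2$ such $J$, and $v_{a,J}\in\ker q$ when $f_a=0$. So at the closed point, the span of $(\nabla'_1)^p(M_1'\cap\ker q)$ has dimension at least the number of indices $a$. We can therefore alter the $\tilde f_a$ by elements of $M_1'\cap\ker q$ so that the $(\nabla'_1)^p\tilde f_a$ are independent at the closed point. The images of the other basis vectors of $H_1$ have independent $M_2'$-components there. As $\GS$ is local, $H_1$ is again embedded as a direct summand with a free complement.

In both cases $qw_{\nabla'}\equiv\sigma$ modulo $p$ on $H_1$, so $qw_{\nabla'}|_{H_1}$ is surjective. Hence we can alter a basis of the complement by elements of $w_{\nabla'}(H_1)$ so that it lies in $(\ker q)\uu$. This defines $w_2$.

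\emph{Step 3.} Let $\nabla^{(n)}$ be an integrable connection on $M'/p^n$ which lifts $\nabla^{(1)}$ and makes $q$ horizontal. Then $w=w_{\nabla^{(n)}}$ is an isomorphism modulo $p^n$, with $qw=\sigma$. The pullback of $\nabla^{(n)}$ along $w$ is adapted and integrable, and makes $\sigma$ horizontal. Lift it to an adapted connection on $H$. By Step 1, we obtain a connection $\nabla^{(n+1)}$ on $M'/p^{n+1}$ with the same properties. By (i) and induction, $\nabla^{(n+1)}$ lifts $\nabla^{(n)}$.

In the limit we get an integrable connection $\nabla'$ and an isomorphism $w=w_{\nabla'}$, such that the pullback of $\nabla'$ along $w$ induces $\nabla'$ again. This says that $(M',\nabla',w(N'),\phi'w^{-1})$ is a Fontaine-Laffaille module. The map $q$ is a morphism because it is horizontal and $qw=\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $er\le p-2$ and $M\in\MF(R)$. Let $G_R$ act on $M_{\bA}=M\otimes_{R_0}\bA$ by \eqref{taylor}. Define $\Fil^rM_{\bA}$ to be the kernel of the surjection
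\[
M_{\bA}\to(M\uu/N)\otimes_{\GS}\Ainf
\]
induced by $\rho$. By the local structure in Proposition \ref{abelian}, the functors $M_{\bA}$, $M\otimes\Ainf$ and $N\otimes\Ainf$ are exact, and $N\otimes\Ainf\to M\otimes\Ainf$ is injective. Hence $\Fil^rM_{\bA}$ is exact in $M$.

By Proposition \ref{resolution}, $M=M_0/M_1$ with $M_0,M_1\in\MFf(R)$. So $\varphi_r$ descends from $M_0$ to a $G_R$-equivariant map $\Fil^rM_{\bA}\to M_{\bA}$. It does not depend on $M_0$ and is functorial. Indeed, it is given on $N$ by the right side of \eqref{phir}, and on $M\otimes\Fil^r\bA$ by $m\otimes y\mapsto\phi(E^rm)\otimes p^{-r}\varphi(y)$. This defines $\Tcris(M)$.

We claim that $\varphi_r-1:\Fil^rM_{\bA}\to M_{\bA}$ is surjective. We may assume that $M$ is $p$-torsion free, with Kisin module $P$. Then $M_{\bA}=P_{\inf}+P\otimes\Fil^r\bA$. The image of $\varphi_r-1$ contains $P_{\inf}$, by Lemma \ref{periods}. By Lemma \ref{key}, $\varphi_r$ maps $P\otimes\Fil^r\bA$ into $P_{\inf}+pM_{\bA}$. So $\varphi_r-1$ is surjective modulo $p$, and the claim follows by completeness.

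By the snake lemma, $\Tcris$ is exact. In particular $\Tcris(M)=\Tcris(M_0)/\Tcris(M_1)$. If this vanishes, then $M_1=M_0$ by Theorem \ref{ff}. So $\Tcris$ is faithful and reflects isomorphisms. Conversely, let $\Lambda_1\subset\Lambda_0$ be $G_R$-stable, with $\Lambda_0\in\Rep(G_R)$. By (P1) and Theorems \ref{ff} and \ref{es}, the inclusion comes from a morphism in $\MFf(R)$. Its cokernel is sent to $\Lambda_0/\Lambda_1$. This identifies the essential image.

Next, every subrepresentation of $\Tcris(M)$ comes from a subobject. Indeed, its preimage in $\Tcris(M_0)$ comes from a morphism $M_2\to M_0$, and we take the image of $M_2$ in $M$. Apply this to the graph of a map $h:\Tcris(M)\to\Tcris(M')$. We get a subobject of $M\oplus M'$ which projects isomorphically onto $M$. It is the graph of a morphism inducing $h$. So $\Tcris$ is full. \qed

\section{Optimality of the Bounds}\label{sharp}

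In this section we prove Theorem \ref{optimal}.

\subsection{The Integral Bound}
Suppose that $er\ge p-1$. Write $p-1=a_1+\dots+a_s$ with $1\le a_i\le e$ and $s\le r$. Write $E=c_0u^e+pE_1$, where $c_0$ is the leading coefficient of $E$. Let $\mathfrak M_a$ be the free $W\uu$-module with Frobenius matrix
\[
\begin{pmatrix}u^a&-E_1\\p&c_0u^{e-a}\end{pmatrix}\quad\text{if }a<e,\qquad\qquad(E/c_0)\quad\text{if }a=e.
\]
It has height $1$, and the Frobenius slopes of $\mathfrak M_a/u$ are positive. By \cite[2.2.2, 2.1.5]{Kis}, a module $\mathfrak M$ of height $1$ comes from a crystalline representation of $G_K$ with $\Dcris=(\mathfrak M/u)[1/p]$ and filtration in $[0,1]$. Let $U$ be the tensor product of the representations attached in this way to the $\mathfrak M_{a_i}$. Then $\Dcris(U)$ has positive slopes and filtration in $[0,r]$.

Modulo $p$, the module $\bigotimes\mathfrak M_{a_i}$ has a basis vector $v$ with $\varphi(v)=u^{p-1}v$. Then $v/u$ is fixed by $\varphi$. So the semisimplified reduction of $U$ contains the trivial character of $G_\infty$. It also contains the trivial character of $G_K$, since $G_\infty$ surjects onto the tame quotient of $G_K$. Hence some $G_K$-stable lattice $\Lambda'\subset U$ surjects onto $\mathbb F_p$. Put
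\[
\Lambda=(\Z_p\times_{\mathbb F_p}\Lambda')(r)\subset\Q_p(r)\oplus U(r),
\]
and view it as an object of $\Rep(G_R)$. The projector onto $\Q_p(r)$ does not preserve $\Lambda$.

On the other side, $D(\Lambda[1/p])=R_0[1/p]v_0\oplus D_2$, where $\varphi_D(v_0)=v_0$ and $\varphi_D$ is topologically nilpotent on $D_2$. Let $M$ be any object of $\MFf(R)$ with $M[1/p]=D(\Lambda[1/p])$. By Proposition \ref{abelian}, its projection to the first summand is $p^bR_0v_0$ for some $b$. If $m\in M$ lifts $p^bv_0$, then $\varphi_D^n(m)\in M$ tends to $p^bv_0$. So $p^bv_0\in M$, and the projector preserves $M$. An equivalence compatible with $\Dcris$ would then make it preserve $\Lambda$. This proves Theorem \ref{optimal}(1).

\subsection{The Equivalence up to Isogeny}
The functor $M\mapsto M[1/p]$ is fully faithful up to isogeny, and so is $\Lambda\mapsto D(\Lambda[1/p])$. So Theorem \ref{optimal}(2) asks when their essential images agree.

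For $d=0$ they always agree, by the theorem of Colmez and Fontaine \cite{CF} that weakly admissible modules are admissible, and by the next proposition. For $e=1$ the proposition is Laffaille's theorem \cite{Laf}, and the idea of iterating $\Phi$ is his.

\begin{proposition}\label{laffaille}
Let $R=\OO_K$, with $e$ and $r$ arbitrary. A filtered $\varphi$-module $D$ is weakly admissible if and only if it contains a strongly divisible lattice.
\end{proposition}

\begin{proof}
Let $M$ be a lattice in a $\varphi_D$-stable subspace $D'$. The determinant of $u$ on the free $W$-module $M\uu/N(M)$ has valuation
\[
\sum_{i=1}^r\dim_K(D'_K/\Fil^iD'_K)=r\dim D'-t_H(D').
\]
So the index of $\Phi(M)$ in $M$, measured by length, is
\begin{equation}\label{index}
[M:\Phi(M)]=t_N(D')-t_H(D').
\end{equation}
If $M\subset D$ is strongly divisible, then $\Phi(M\cap D')\subset M\cap D'$. So $D$ is weakly admissible.

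Conversely, suppose first that $D$ is a simple weakly admissible module. Choose a lattice $M_0$, and put $M_{n+1}=M_0\cap\Phi(M_n)$. This sequence decreases; let $M_\infty$ be its intersection. If $M_\infty=0$, then $M_n$ tends to $0$ by Chevalley's lemma. So $\Phi(M_n)=M_{n+1}\subset M_n$ for large $n$. By \eqref{index} the sequence is then eventually constant, which is absurd. Thus $M_\infty\ne0$.

Let $m\in M_\infty$. The polynomials $f\in N(M_n)$ of degree at most $er$ with $\phi(f)=m$ form a decreasing sequence of nonempty cosets in a finite $W$-module. By linear compactness they have a common element. Hence $M_\infty\subset\Phi(M_\infty)$. So $D'=M_\infty[1/p]$ is $\varphi_D$-stable, and $t_N(D')\le t_H(D')$. By simplicity $D'=D$, and \eqref{index} gives $\Phi(M_\infty)=M_\infty$.

In general, let $0\to D'\to D\to D''\to0$ be an exact sequence of weakly admissible modules. By induction, $D'$ and $D''$ contain strongly divisible lattices $M'$ and $M''$. Lift $M''$ to a submodule $M_1\subset D$, and put $M=p^{-a}M'\oplus M_1$. The sequence is strict for the filtrations, so finitely many generators of $N(M'')$ lift to elements $f_i\in N(M'\oplus M_1)[1/p]$. For large $a$ we have $f_i\in N(M)$ and $\phi(f_i)\in M$. The $f_i$ and $p^{-a}N(M')$ then generate $N(M)$. So $\Phi(M)\subset M$, and equality holds by \eqref{index}.
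\end{proof}

For $d\ge1$ and $er\le p-2$, the images agree by Theorem \ref{main}. Let $er=p-1$ and $R_0=W\llbracket t_1,\dots,t_d\rrbracket$. By Theorem \ref{boundary}, we need only show that $M[1/p]$ has the form $D(V)$ for every $M\in\MFf(R)$.

The map $\eta\mapsto\eta-B_1\eta^{(p)}B_2$ of Remark \ref{matrix} is an \'etale endomorphism of a vector group over $R_0/p$, so it is surjective. Since $R_0/p$ is henselian, \eqref{AS} has a solution on $M'=M\otimes_WW(k')$ for some finite extension $k'/k$. Viewed over $R_0$, the module $M'$ is then a rigidified object of $\MFf(R)$. So $M'[1/p]$ has the form $D(V)$. By (P1), so does its direct summand $M[1/p]$.

\subsection{A Fontaine-Laffaille Module with no Galois Representation}
The following result completes the proof of Theorem \ref{optimal}.

\begin{proposition}
Let $R=\OO_K\llbracket t_1,\dots,t_d\rrbracket$ with $d\ge1$, and let $er\ge p$. There is an $M'\in\MFf(R)$ such that the pullback of $M'[1/p]$ to some $\OO_K$-point of $R$ is not weakly admissible. In particular, $M'[1/p]$ is not of the form $D(V)$.
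\end{proposition}

\begin{proof}
By base change we may assume that $R_0=W\llbracket t\rrbracket$. Replacing $N$ by $EN$ increases $r$ by one without changing the filtered module. So we may also assume that $r=\lceil p/e\rceil\le p$.

Let $\mathfrak p=(E(u),t-u)\subset\GS$. For $s\in\{0,1\}$ and an ideal $J\subset R_0$ stable under $\partial_1$, put
\[
N_s(J)=J\GS\cap\mathfrak p^r\cap(p,E(u))^{r-s},\qquad\phi_s(f)=p^{s-r}\varphi(f(0))\in R_0 .
\]
The module $N_s(J)$ contains $E^rJ\GS$ and is stable under $E\partial_0$ and $E\partial_1$. We have $\partial_1\phi_s(f)=x_1^{p-1}\phi_s(E\partial_1f)$. So the ideal $\Phi_s(J)$ generated by $\phi_s(N_s(J))$ is again stable under $\partial_1$. The operations $\Phi_s$ preserve inclusions. The elements $E(u)^ry$ and $p(t-u)E(u)^{r-1}y$ show that
\begin{equation}\label{moves}
y\in J\ \Rightarrow\ p^s\varphi(y)\in\Phi_s(J),\qquad\quad py\in J\ \Rightarrow\ \varphi(ty)\in\Phi_0(J).
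\end{equation}

Take $I=p^{r-1}(p,t^p)$ and $J_n=\Phi_0^n\Phi_1(I)$. We claim that $J_n\supset I$ for large $n$. Since $er\ge p$, we have $E(t)^r\in(p,t^p)$. Also $E(t)\in\mathfrak p$. Hence $p^{r-1}E(t)^r\in N_1(I)$, and so $\varphi(E(t))^r\in J_0$. By \eqref{moves}, $\varphi^{n+1}(E(t))^r\in J_n$. These elements tend to $p^r$ in the $(p,t)$-adic topology.

Put $y_0=1$ and $y_{j+1}=\varphi(ty_j)$. By \eqref{moves}, $p^{r+1-j}y_j\in J_n$ whenever $0\le j\le r+1$ and $n\ge j$. So for $n>r$, the ideal $J_n$ contains the fixed open ideal $(p^{r+1},y_{r+1})$. Therefore $p^r\in J_n$ for large $n$. By \eqref{moves} again, $J_{n+1}$ then contains $(p^r,p^{r-1}\varphi(t))=I$. This proves the claim.

Fix such an $n$. The iterates of $I$ under $\Phi_0^n\Phi_1$ increase, so they stabilize at an ideal $I_0\supset I$. Put $s_0=1$, $s_1=\dots=s_n=0$ and $I_{j+1}=\Phi_{s_j}(I_j)$, so that $I_{n+1}=I_0$. Then
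\[
M=\bigoplus_{j\in\Z/(n+1)}I_j,\qquad N=\bigoplus_jN_{s_j}(I_j)
\]
form a weak Fontaine-Laffaille module, where $\phi$ maps the $j$th summand to the next one by $\phi_{s_j}$. Each $I_j$ contains a power of $p$. So $M[1/p]$, with the Frobenius $m\mapsto\phi(E^rm)$, is the base change to $R_0$ of an isocrystal over $k$ with $t_N=\sum s_j=1$.

Proposition \ref{resolution} gives a surjection $q:M'\to M$ with $M'\in\MFf(R)$. Put $D'=M'[1/p]$. The submodule $\Fil^1D'_K$ is spanned by the values $f^{(r-1)}(\pi)$ with $f\in N(M')$. The components of $q(f)$ lie in $\mathfrak p^r$, so those of $\partial_0^{r-1}q(f)$ vanish at $t=u=\pi$. Hence the pullback of $D'$ along $t\mapsto\pi$ has a quotient with $t_H=0$ and $t_N=1$. Every quotient of a weakly admissible module has $t_H\ge t_N$, so this pullback is not weakly admissible.
\end{proof}

\end{document}
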